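\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{{\mathcal A}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\dn}{\partial_n}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\medskip\par}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The electropainting problem]{Uniqueness and global classical solutions for the electropainting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the electropainting problem of Aitchison, Lacey and Shillor. It couples the Laplace equation with a Robin condition whose coefficient, the thickness of the paint, evolves in time and may vanish. We show that the problem generates an order preserving contraction semigroup in $L^1$, and that it has a unique strong solution for every integrable initial thickness. For a smooth and initially bare workpiece this solution is classical, also across the edge of the paint. We also prove exponential convergence to the stationary state.
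\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the well-posedness of the electropainting problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\Delta u=0 & \mbox{ in } (0,+\infty)\times\Omega\,,\\[1mm]
u=1 & \mbox{ on } (0,+\infty)\times S\,,\\[1mm]
\dn u=0 & \mbox{ on } (0,+\infty)\times\Sigma\,,\\[1mm]
u=h\,\dn u & \mbox{ on } (0,+\infty)\times\Gamma\,,\\[1mm]
h_t=\dn u-\e & \mbox{ where } h>0\,,\\[1mm]
h_t=(\dn u-\e)^+ & \mbox{ where } h=0\,,\\[1mm]
h(0,x)=h_0(x) & \mbox{ on } \Gamma\,.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, is a bounded Lipschitz domain and $n$ is the \emph{inward} unit normal. The sets $\Gamma$ and $S$ are disjoint closed subsets of $\partial\Omega$ of positive surface measure, and $\Sigma$, which may be empty, is the rest of the boundary. The constant $\e>0$ and the function $h_0\ge0$ are given. The unknowns are $u$ and a function $h\ge0$ defined on $[0,+\infty[\,\times\Gamma$. To the best of our knowledge, neither uniqueness nor the existence of a solution satisfying the boundary conditions pointwise has been established, even for $h_0=0$ and a smooth domain. We prove both.

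Problem \eqref{P}, with $h_0=0$, was derived by Aitchison, Lacey and Shillor \cite{ALS} to describe the process by which metal objects such as car bodies are coated. The workpiece $\Gamma$ is immersed in a bath $\Omega$ and a voltage is applied at the electrode $S$. The function $u$ is the electric potential. The current $\dn u$ deposits a resistive layer of paint of thickness $h$, which the bath dissolves at rate $\e$. Parts of the workpiece where the current stays below $\e$ remain bare, so the edge of the paint is a free boundary of codimension two; we refer to \cite{HMO} for a review of such problems. The stationary state, identified formally in \cite{ALS}, solves the Signorini problem
\begin{equation}\label{Sig}
u_\infty\ge0\,,\qquad \dn u_\infty\le\e\,,\qquad u_\infty\,(\dn u_\infty-\e)=0\qquad\mbox{on }\Gamma\,,
\end{equation}
together with the first three conditions in \eqref{P}, and its thickness is $h_\infty=u_\infty/\e$.

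The closest earlier work is that of Caffarelli and Friedman \cite{CF}, which rests on an implicit discretization in time (see also the account in \cite{ERV}). The monotonicity in time of the process, and the fact that the discrete solutions stabilize at \eqref{Sig}, go back to that paper. M\'arquez and Shillor \cite{MS} studied a modified model which includes overpotentials. The difficulty in \eqref{P} itself is that the Robin condition degenerates into a Dirichlet condition on the unknown set $\{h=0\}$. Near this set the current $u/h$ is a quotient of two small quantities, and it is not a Lipschitz function of $h$.

We use nonlinear semigroups, as was done for other dynamical boundary conditions in \cite{AIMT} and \cite{LS}. As in \cite{LS}, the operator acts on the boundary and its range condition is reduced to a Robin problem. In those works the evolving quantity is the Dirichlet datum or a function of it, whereas here it is a coefficient. Nevertheless, a consequence of Kato's inequality shows that the current depends on $h$ in a dissipative way in $L^1(\Gamma)$, with no lower bound on $h$. Our first result is the following.

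\begin{Theorem}\label{main1}
For every nonnegative $h_0\in L^1(\Gamma)$, problem \eqref{P} has a unique strong solution $(u,h)$ in the sense of Definition \ref{def.strong}. Any two strong solutions satisfy
\begin{equation}\label{contraction}
\int_\Gamma\big(h^1(t)-h^2(t)\big)^+\le\int_\Gamma\big(h^1_0-h^2_0\big)^+\qquad\mbox{for all }t>0\,.
\end{equation}
Moreover, $h(t)\to h_\infty$ in $L^1(\Gamma)$ as $t\to+\infty$. If $h_0$ is bounded, there are constants $C,c>0$ such that
\begin{equation}\label{exp}
\|h(t)-h_\infty\|_{L^\infty(\Gamma)}+\|u(t)-u_\infty\|_{L^\infty(\Omega)}\le Ce^{-ct}\qquad\mbox{for almost all }t>0\,.
\end{equation}
\end{Theorem}

Our second result says that, in the original setting, this solution is classical for all times. The main point is that the current is continuous across the edge of the paint.

\begin{Theorem}\label{main2}
Assume that $h_0=0$ and that $\Gamma$ is a union of connected components of $\partial\Omega$ of class $C^\infty$. Then there are $\beta\in(0,1)$ and a neighbourhood $\mathcal N$ of $\Gamma$ in $\overline\Omega$ such that the strong solution satisfies
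\[
h\in C^{1,\beta}\big([0,+\infty[\,\times\Gamma\big)\,,\qquad u,\ \nabla u\in C^{\beta}\big([0,+\infty[\,\times\mathcal N\big)\,,
\]
with norms bounded uniformly in time. The conditions on $\Gamma$ in \eqref{P} hold at every point, and $h_t=(\dn u-\e)^+$ everywhere.
\end{Theorem}

Near the edge of the paint, \eqref{P} resembles the parabolic obstacle problem for the square root of the Laplacian, whose regularity theory \cite{CFi} uses semiconvexity. We have no such estimate here, and we argue in two stages. First, the absence of dissolution forces the layer to be flat near every point where it is thin. This is an elliptic argument, modelled on Krylov's boundary estimate \cite{Kr}. Second, over a flat layer the excess current $(\dn u-\e)^+$ is small. For this we use De Giorgi truncations by a barrier, in the spirit of \cite{AC, CCV}. We do not determine the optimal exponent $\beta$.

Section 2 collects notation and basic tools. In Section 3 we construct a mild solution, and in Section 4 we show that it is the unique strong solution. Section 5 contains the proof of Theorem \ref{main2}, and Section 6 deals with the behaviour for large times.

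\section{Preliminaries}

Integrals over subsets of $\Gamma$ are taken with respect to surface measure, which is denoted by $|\cdot|$. We write $L^1_+(\Gamma)$ for the cone of nonnegative integrable functions, and we use the same symbol for a Sobolev function and its trace. We set
\[
\V=\{\varphi\in H^1(\Omega):\varphi=0\mbox{ on }S\}\,,\qquad \chi_\delta(s)=\min\{s^+/\delta,1\}\,.
\]
Since $\Omega$ is connected, $\|\nabla\varphi\|_{L^2(\Omega)}$ is an equivalent norm on $\V$.

\subsection{Normal derivatives and Kato's inequality}

\begin{Definition}
Given $w\in H^1(\Omega)$ and $f\in L^1(\Gamma)$, we write $\dn w=f$ if
\begin{equation}\label{weak}
\int_\Omega\nabla w\cdot\nabla\varphi+\int_\Gamma f\varphi=0\qquad\mbox{for all }\varphi\in\V\cap L^\infty(\Omega)\,.
\end{equation}
A \emph{potential with current $j$} is a function $u\in1+\V$ such that $0\le u\le1$ and $\dn u=j\in L^1_+(\Gamma)$.
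\end{Definition}

Condition \eqref{weak} includes the Laplace equation in $\Omega$ and the Neumann condition on $\Sigma$. The function $f$ is determined by $w$. If $f$ is bounded, \eqref{weak} holds for all $\varphi\in\V$.

\begin{Lemma}\label{kato}
Let $\dn w=f$.
\begin{itemize}
\item[$(i)$] If $w^+\in\V$, then $\int_{\Gamma\cap\{w>0\}}f\le0$.
\item[$(ii)$] If $B\subset\R^N$ is open and $w\ge0$ in $\Omega\cap B$, then $f\ge0$ a.e. on $\Gamma\cap B\cap\{w=0\}$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $(i)$, take $\chi_\delta(w)$ in \eqref{weak} and let $\delta\to0$. For $(ii)$, let $\varphi\ge0$ be Lipschitz with compact support in $B\setminus S$. Testing with $\varphi(1-\chi_\delta(w))$ gives
\[
\int_\Gamma f\varphi\,(1-\chi_\delta(w))\ge-\int_\Omega(1-\chi_\delta(w))\nabla w\cdot\nabla\varphi\,.
\]
The right-hand side tends to $0$, because $\nabla w=0$ a.e. on $\{w=0\}$.
\end{proof}

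Fix a Lipschitz function $\zeta$ equal to $1$ on $\Gamma$ and to $0$ on $S$, and put $K=\int_\Omega|\nabla\zeta|^2$. If $u$ is a potential with current $j$, the test functions $1-u$ and $\zeta$ yield $\int_\Omega|\nabla u|^2\le\int_\Gamma j\le K^{1/2}\|\nabla u\|_{L^2(\Omega)}$. Hence
\begin{equation}\label{bound}
\int_\Omega|\nabla u|^2\le\int_\Gamma j\le K\,.
\end{equation}

For $f\in L^\infty(\Gamma)$ we denote by $Gf$ the element of $\V$ with $\dn Gf=-f$. The operator $G$ is linear and preserves order. By Stampacchia's truncation method, $\gamma=\|G1\|_{L^\infty(\Omega)}$ is finite.

\subsection{Mild solutions}

A possibly multivalued operator $\A$ in a Banach space $X$ is accretive if $\|h_1-h_2\|\le\|h_1-h_2+\tau(a_1-a_2)\|$ whenever $\tau>0$ and $a_i\in\A(h_i)$. We will use the theorem of Crandall and Liggett \cite{CL}.

\begin{Theorem}\label{CL}
Let $\A$ be accretive, with $\overline{D(\A)}\subset R(I+\tau\A)$ for all $\tau>0$, and let $h_0\in\overline{D(\A)}$. Define
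\[
h_k=(I+\tau\A)^{-1}h_{k-1}\,,\qquad h^\tau(t)=h_k\quad\mbox{for }(k-1)\tau<t\le k\tau\,.
\]
As $\tau\to0$, the functions $h^\tau$ converge, uniformly on bounded intervals, to some $h\in C([0,+\infty[;X)$ with $h(0)=h_0$.
\end{Theorem}

The limit is called the mild solution of $h_t+\A(h)\ni0$, $h(0)=h_0$.

\section{Existence of mild solutions}

We work with the following operator in $L^1(\Gamma)$.

\begin{Definition}\label{def.A}
We say that $a\in\A(h)$ if $h\in L^1_+(\Gamma)$ and there are a potential $u$ with current $j$ and a function $\xi\in L^\infty(\Gamma)$ such that, a.e. on $\Gamma$,
\[
u=hj\,,\qquad 0\le\xi\le\e\,,\qquad \xi=\e\ \mbox{ where }h>0\,,\qquad a=\xi-j\,.
\]
\end{Definition}

The function $\xi$ is the rate of dissolution. By \eqref{bound}, every $a\in\A(h)$ satisfies $\|a\|_{L^1(\Gamma)}\le K+\e|\Gamma|$.

\subsection{An auxiliary Robin problem}

\begin{Lemma}\label{robin}
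Let $b:\Gamma\times[0,1]\to[0,+\infty[$ be a bounded Carath\'eodory function, nondecreasing in its second variable. Then there is a potential $u$ whose current satisfies
\[
j=b(x,u)\ \mbox{ on }\Gamma\cap\{u>0\}\,,\qquad j\le b(x,0)\ \mbox{ on }\Gamma\cap\{u=0\}\,.
\]
\end{Lemma}

\begin{proof}
Put $b_\delta(x,s)=\chi_\delta(s)\,b(x,\min\{s^+,1\})$ and let $u_\delta$ minimize the convex coercive functional
\[
\frac12\int_\Omega|\nabla u|^2+\int_\Gamma\int_0^{u(x)}b_\delta(x,s)\,ds
\]
on $1+\V$. Then $\dn u_\delta=b_\delta(x,u_\delta)$, and testing with $u_\delta^-$ and $(u_\delta-1)^+$ gives $0\le u_\delta\le1$. By \eqref{bound}, along a sequence $\delta\to0$ we have $u_\delta\to u$ weakly in $H^1(\Omega)$ and a.e. on $\Gamma$, while $b_\delta(x,u_\delta)\to j$ weakly$*$ in $L^\infty(\Gamma)$. Thus $u$ is a potential with current $j$. Finally, $b_\delta(x,u_\delta)\to b(x,u)$ a.e. on $\{u>0\}$, and $\limsup b_\delta(x,u_\delta)\le b(x,0)$ a.e. on $\{u=0\}$.
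\end{proof}

\subsection{Main properties of $\A$}

\begin{Proposition}\label{accretive}
For $i=1,2$, let $a_i\in\A(h_i)$, with associated functions $u_i,j_i,\xi_i$. Then
\begin{equation}\label{T}
\int_{\{h_1>h_2\}}(a_1-a_2)\ge0\,.
\end{equation}
Moreover, $h_1\le h_2$ implies $u_1\le u_2$. In particular, $u$ and $j$ are determined by $h$.
\end{Proposition}

\begin{proof}
At points of $\Gamma$ where $h_1>h_2$ and $u_1\le u_2$, we have $h_1>0$ and $h_1j_1\le h_2j_2\le h_1j_2$, so that $j_1\le j_2$. At points where $h_1\le h_2$ and $u_1>u_2$, we have $h_1j_1>h_2j_2\ge h_1j_2$, so that $j_1>j_2$. Together with Lemma \ref{kato}, this gives
\[
\int_{\{h_1>h_2\}}(j_1-j_2)\le\int_{\Gamma\cap\{u_1>u_2\}}(j_1-j_2)\le0\,.
\]
Since $\xi_1=\e\ge\xi_2$ on $\{h_1>h_2\}$, inequality \eqref{T} follows.

If $h_1\le h_2$, then $j_1>j_2$ on $\Gamma\cap\{u_1>u_2\}$. Testing with $(u_1-u_2)^+$ shows that this function vanishes.
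\end{proof}

From \eqref{T} we obtain, for all $\tau>0$,
\[
\int_\Gamma(h_1-h_2)^+\le\int_\Gamma\big(h_1-h_2+\tau(a_1-a_2)\big)^+\,.
\]
So $\A$ is accretive and its resolvents preserve order.

\begin{Proposition}\label{range}
For all $\tau>0$ we have $\overline{D(\A)}=L^1_+(\Gamma)\subset R(I+\tau\A)$. If $g\in L^1_+(\Gamma)$ and $h=(I+\tau\A)^{-1}g$, the associated current satisfies
\begin{equation}\label{resolvent}
h=\big(g+\tau(j-\e)\big)^+\,,\qquad 0\le j\le\e+\tau^{-1/2}\,.
\end{equation}
\end{Proposition}

\begin{proof}
Let $b(x,s)$ be the largest root $j$ of the equation $j\,(g(x)+\tau(j-\e))=s$, that is,
\[
b(x,s)=\frac{\tau\e-g(x)+\sqrt{(\tau\e-g(x))^2+4\tau s}}{2\tau}\,.
\]
Then $b(x,0)=(\e-g/\tau)^+$ and $0\le b\le\e+\tau^{-1/2}$ for $s\in[0,1]$. Take $u$ and $j$ from Lemma \ref{robin} and define $h$ by \eqref{resolvent}. Where $u>0$ we have $u=hj$ by the choice of $b$. Where $u=0$ we have $j\le(\e-g/\tau)^+$, so that $j=0$ or $h=0$. Hence $u=hj$ on $\Gamma$.

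The function $\xi=j-(h-g)/\tau$ equals $\e$ on $\{h>0\}$, and equals $j+g/\tau\in[0,\e]$ on $\{h=0\}$. Therefore $g\in h+\tau\A(h)$. Finally, $\|h-g\|_{L^1(\Gamma)}\le\tau(K+\e|\Gamma|)$, which shows that $D(\A)$ is dense in $L^1_+(\Gamma)$.
\end{proof}

Theorem \ref{CL} now provides a mild solution.

\begin{Theorem}\label{mild}
For every $h_0\in L^1_+(\Gamma)$, the problem $h_t+\A(h)\ni0$, $h(0)=h_0$ has a mild solution $h$, and $h\ge0$.
\end{Theorem}

We denote by $u_k,j_k,\xi_k$ the functions associated with the discrete solution $h_k$, and by $u^\tau,j^\tau,\xi^\tau$ the corresponding step functions of time.

\begin{Remark}\label{monotone}
If $h_0=0$, then $h_1\ge h_0$. As the resolvent preserves order, $h_k$ is nondecreasing in $k$, and $h$ is nondecreasing in $t$. If $h_0$ is a constant $m\ge1/\e$, then $h_1\le m$. Indeed, where $h_1>m$ we would have both $j_1>\e$ and $j_1=u_1/h_1<\e$. In this case $h$ is nonincreasing in $t$.
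\end{Remark}

\section{Existence and uniqueness of strong solutions}

Lipschitz functions with values in $L^1$ need not be differentiable, so a further argument is needed to solve \eqref{P}.

\begin{Definition}\label{def.strong}
A pair $(u,h)$ is a strong solution to \eqref{P} if $u\in L^\infty(0,+\infty;H^1(\Omega))$, $h\in W^{1,1}(0,T;L^1(\Gamma))$ for all $T>0$, $h\ge0$, $h(0)=h_0$, and there is $j\in L^\infty(0,+\infty;L^1(\Gamma))$ such that, for almost every $t>0$,
\begin{itemize}
\item[$(i)$] $u(t)$ is a potential with current $j(t)$;
\item[$(ii)$] $u(t)=h(t)j(t)$ a.e. on $\Gamma$;
\item[$(iii)$] $h_t(t)=j(t)-\e$ a.e. on $\{h(t)>0\}$, and $h_t(t)=(j(t)-\e)^+$ a.e. on $\{h(t)=0\}$.
\end{itemize}
\end{Definition}

For a strong solution, the function $\xi=j-h_t$ equals $\e$ on $\{h>0\}$ and $\min\{j,\e\}$ on $\{h=0\}$. Consequently,
\begin{equation}\label{ode}
-h_t\in\A(h)\qquad\mbox{and}\qquad hh_t=u-\e h\,.
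\end{equation}

\begin{Theorem}\label{strong}
Let $h_0\in L^1_+(\Gamma)$ and let $h$ be the mild solution. There is a function $u$ such that $(u,h)$ is a strong solution to \eqref{P}. It is the only one, and \eqref{contraction} holds.
\end{Theorem}

\begin{proof}
The proof is in four steps.

\step{STEP 1: An equation for $h^2$.}

We have $h_k-h_{k-1}=\tau(j_k-\xi_k)$. Multiplying by $h_k$ and summing, we get
\begin{equation}\label{square}
\frac{h_k^2-h_0^2}2+\frac12\sum_{i=1}^k(h_i-h_{i-1})^2=\int_0^{k\tau}(u^\tau-\e h^\tau)\,ds\qquad\mbox{on }\Gamma\,.
\end{equation}
By \eqref{resolvent} and \eqref{bound}, $|h_i-h_{i-1}|\le\e\tau+\sqrt\tau$ and $\|h_i-h_{i-1}\|_{L^1(\Gamma)}\le\tau(K+\e|\Gamma|)$. So the sum in \eqref{square} tends to $0$ in $L^1(\Gamma)$ as $\tau\to0$ with $k\tau$ bounded.

Along a sequence $\tau\to0$, we have $u^\tau\to u$ weakly$*$ in $L^\infty(0,+\infty;H^1(\Omega))$ and $\xi^\tau\to\xi$ weakly$*$ in $L^\infty((0,+\infty)\times\Gamma)$. Clearly $0\le u\le1$ and $0\le\xi\le\e$. Since $h^\tau\xi^\tau=\e h^\tau$ and $h^\tau$ converges strongly, $\xi=\e$ on $\{h>0\}$. By \eqref{square}, $h_k^2\le h_0^2+2k\tau$. Thus we may pass to the limit on each set $\{h_0\le m\}$, and we obtain
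\begin{equation}\label{square2}
\frac{h(t)^2-h_0^2}2=\int_0^t(u-\e h)\,ds\qquad\mbox{on }\Gamma\,.
\end{equation}
We choose the representative of $h$ for which \eqref{square2} holds for all $t$, at almost every $x\in\Gamma$.

\step{STEP 2: The boundary conditions.}

For $\delta>0$, identity \eqref{square2} and the chain rule give
\[
\sqrt{h(t)^2+\delta}-\sqrt{h_0^2+\delta}+\e\int_0^t\frac{h}{\sqrt{h^2+\delta}}\,ds=\int_0^t\frac{u}{\sqrt{h^2+\delta}}\,ds\,.
\]
Let $\delta\to0$. By monotone convergence, $u=0$ a.e. on $\{h=0\}$, the function $u/h$ is integrable on $\{h>0,\ t<T\}$ for every $T$, and
\[
h(t)-h_0=\int_0^t\Big(\frac uh-\e\Big)\mathbf 1_{\{h>0\}}\,ds\,.
\]
Hence $h\in W^{1,1}(0,T;L^1(\Gamma))$. Define $j=u/h$ on $\{h>0\}$ and $j=\xi$ on $\{h=0\}$. Then $j\ge0$, $h_t=j-\xi$, and conditions $(ii)$ and $(iii)$ hold.

\step{STEP 3: The elliptic equation.}

For $\varphi\in\V\cap L^\infty(\Omega)$, the discrete solutions satisfy
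\[
\int_0^{k\tau}\!\!\int_\Omega\nabla u^\tau\cdot\nabla\varphi+\int_\Gamma\Big(h_k-h_0+\int_0^{k\tau}\xi^\tau\,ds\Big)\varphi=0\,.
\]
Since $h_t+\xi=j$, in the limit we find $\int_0^t\int_\Omega\nabla u\cdot\nabla\varphi+\int_0^t\int_\Gamma j\varphi=0$ for all $t$. Therefore $(i)$ holds at every Lebesgue point of $t\mapsto(u(t),j(t))\in H^1(\Omega)\times L^1(\Gamma)$. The bound on $j$ follows from \eqref{bound}.

\step{STEP 4: Uniqueness.}

For two strong solutions, \eqref{ode} and \eqref{T} give
\[
\frac d{dt}\int_\Gamma(h^1-h^2)^+=\int_{\{h^1>h^2\}}(h^1_t-h^2_t)\le0
\]
for almost all $t$. This proves \eqref{contraction} and the uniqueness of $h$. That of $u$ follows from Proposition \ref{accretive}.
\end{proof}

\section{Existence of classical solutions}

Throughout this section we assume the hypotheses of Theorem \ref{main2}. The letters $c$ and $C$ stand for positive constants depending only on $\Omega$, $\Gamma$, $S$ and $\e$. We use the standard local estimates for the Dirichlet and Neumann problems, for which we refer to \cite{GT, HL, Li}.

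Let $U$ be the potential that vanishes on $\Gamma$, and let $J$ be its current. By Hopf's lemma, $J$ is smooth and positive. For $x_0\in\Gamma$ we write
\[
d(x)=\operatorname{dist}(x,\Gamma)\,,\qquad D_r(x_0)=\Omega\cap B_r(x_0)\,,\qquad \Gamma_r(x_0)=\Gamma\cap B_r(x_0)\,,
\]
and we omit the centre when it is clear. We fix $r_0\in(0,1)$ so small that $\Omega\cap\{d<4r_0\}$ is a smooth collar of $\Gamma$, away from $S\cup\Sigma$, in which $cd\le U\le Cd$ and $|\nabla U|\ge c$. We also require that the sets $D_r$ with $r\le r_0$ be, after dilation, uniformly close to half balls. We put $\Omega_0=\Omega\cap\{d<r_0\}$.

\subsection{Barriers for the discrete problem}

Set $u_0=U$, $j_0=J$, $h_{-1}=h_0=0$, and
\[
v_k=(j_k-\e)^+\,,\qquad q(s)=s\,(s-\e)^+\,,\qquad M=\max\{\e,\max J\}\,.
\]
By Remark \ref{monotone} and Proposition \ref{accretive}, both $h_k$ and $u_k$ are nondecreasing in $k$. Then \eqref{resolvent} shows that $j_k\ge\e$ where $h_k>0$. Thus, for $k\ge1$,
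\begin{equation}\label{disc}
h_k-h_{k-1}=\tau v_k\,,\qquad h_k(\e+v_k)=u_k\,,\qquad u_k-u_{k-1}=h_{k-1}(j_k-j_{k-1})+\tau q(j_k)
\end{equation}
on $\Gamma$. Let $P:[0,+\infty[\,\to[\e,+\infty[$ be the inverse of the restriction of $q$ to $[\e,+\infty[$. Note that $P'\le1/\e$, and that $P'\ge1/(2M)$ wherever $P\le M$.

Given $\psi\in C^\infty(\Gamma)$, let $E\psi$ minimize the Dirichlet integral among the functions in $\V$ that equal $\psi$ on $\Gamma$. Put $\Lambda\psi=-\dn E\psi$. The maximum principle and the rescaled Schauder estimates give, for $r\le r_0$,
\begin{equation}\label{Lambda}
\|\Lambda\psi\|_\infty\le C\big(r^{-1}\|\psi\|_\infty+\|\nabla\psi\|_\infty+r\|\nabla^2\psi\|_\infty\big)\,.
\end{equation}
For real numbers $\ell_k$, define the barrier $\theta_k=\psi+h_{k-1}\Lambda\psi+\ell_k$ on $\Gamma$. For $k\ge1$, let
\[
Y_k=\frac{u_k-u_{k-1}}\tau-E\psi-\ell_k\,,\qquad f_k=\dn Y_k=\frac{j_k-j_{k-1}}\tau+\Lambda\psi\,,\qquad Q_k=q(j_k)-\theta_k\,.
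\]
By \eqref{disc}, $Y_k-Q_k=h_{k-1}f_k$ on $\Gamma$. Hence $f_k<0$ on $\{Q_k>0\ge Y_k\}$ and $f_k>0$ on $\{Y_k>0\ge Q_k\}$. If $\ell_k\ge0$, then $Y_k^+\in\V$, and Lemma \ref{kato} gives the first of the inequalities
\begin{equation}\label{L1}
\int_{\{Q_k>0\}}f_k\le0\quad\mbox{if }\ell_k\ge0\,,\qquad\qquad\int_{\{Q_k<0\}}f_k\ge0\quad\mbox{if }\ell_k\le0\,.
\end{equation}
The second one is symmetric. Next, $Y_k=Q_k$ where $h_{k-1}=0$, and elsewhere $f_k(Y_k^+-Q_k^+)\ge(Y_k^+-Q_k^+)^2/h_{k-1}$. Testing with $Y_k^+$, we obtain
\begin{equation}\label{L2}
\int_\Omega|\nabla Y_k^+|^2+\int_{\{h_{k-1}>0\}}\frac{(Y_k^+-Q_k^+)^2}{h_{k-1}}\le-\int_\Gamma f_kQ_k^+\qquad\mbox{if }\ell_k\ge0\,.
\end{equation}

\begin{Lemma}\label{basic}
For all $k\ge1$ we have $0\le j_k\le M$ on $\Gamma$, $0\le u_k-u_{k-1}\le\tau q(M)$ in $\Omega$, and
\[
\|u_k\|_{C^{1/2}(\overline{\Omega_0})}+\|h_k\|_{C^{1/2}(\Gamma)}\le C\,.
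\]
\end{Lemma}

\begin{proof}
Take $\psi=0$ and $\ell_k=q(M)$, so that $\{Q_k>0\}=\{j_k>M\}$. By \eqref{L1}, $\int_\Gamma(j_k-M)^+\le\int_\Gamma(j_{k-1}-M)^+$, and therefore $j_k\le M$. Then $Q_k^+=0$, and \eqref{L2} gives $Y_k\le0$. The H\"older bound for $u_k$ is the estimate for the Neumann problem with bounded datum.

Now fix $x,x'\in\Gamma$ outside a null set, and let $\lambda=\sup_k|u_k(x)-u_k(x')|$. We claim that $\delta_k=h_k(x)-h_k(x')\le\lambda/\e$ for all $k$. By induction it is enough to consider the case $\delta_k>\max\{\delta_{k-1},0\}$. Then $v_k(x)>v_k(x')$ and $h_k(x)>h_k(x')$, and the second identity in \eqref{disc} gives $\e\delta_k\le u_k(x)-u_k(x')\le\lambda$. Since $h_k\le1/\e$, the lemma follows.
\end{proof}

\begin{Lemma}\label{moving}
Let $L\ge\|\Lambda\psi\|_\infty$ and $\ell\ge0$. Take $\ell_k=\ell+3ML(k-k_0)\tau$ for $k\ge k_0$, and assume that $\theta_{k_0}\ge0$. Put $z_k=j_k-P(\theta_k)$. Then, for $k>k_0$,
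\begin{equation}\label{z}
2ML\tau\le\theta_k-\theta_{k-1}\le4ML\tau\,,\qquad z_k-z_{k-1}\le\tau f_k\ \mbox{ on }\{z_k>0\}\,,
\end{equation}
and $\int_\Gamma z_k^+\le\int_\Gamma z_{k-1}^+$.
\end{Lemma}

\begin{proof}
The bounds on $\theta_k-\theta_{k-1}$ follow from $0\le h_{k-1}-h_{k-2}\le M\tau$. On the set $\{z_k>0\}=\{Q_k>0\}$ we have $P(\theta_k)<M$. So $P(\theta_k)-P(\theta_{k-1})\ge L\tau$ there, which proves \eqref{z}. Integrate over this set and use \eqref{L1}.
\end{proof}

\begin{Lemma}\label{initial}
If $k\tau\le t$, then $|v_k-v_0|\le C\sqrt t$ a.e. on $\Gamma$.
\end{Lemma}

\begin{proof}
We may assume that $r=\sqrt t\le r_0$. We mollify the Lipschitz function $q(J)$ at scale $r$ and add constants. By \eqref{Lambda}, this gives smooth functions $\psi_-\le q(J)\le\psi_+$ with $\psi_+-\psi_-\le Cr$ and $\|\Lambda\psi_\pm\|_\infty\le L=C/r$.

Apply Lemma \ref{moving} with $\psi=\psi_+$, $k_0=0$ and $\ell=0$. Since $z_0\le0$, we get $q(j_k)\le\theta_k\le q(J)+Cr$.

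For the lower bound take $\psi=\psi_-$ and $\ell_k=-3MLk\tau$. Now $2ML\tau\le\theta_{k-1}-\theta_k\le4ML\tau$ and $\theta_k\le q(M)$. Let $\tilde z_k=P(\theta_k)-j_k$ on the set where $\theta_k>q(j_k)$, and $\tilde z_k=0$ elsewhere. Then $\tilde z_0=0$. On $\{Q_k<0\}$ we have $0<\theta_k<\theta_{k-1}$, and
\[
\tilde z_k\le P(\theta_{k-1})-L\tau-j_k\le\tilde z_{k-1}-\tau f_k\,.
\]
By \eqref{L1} and induction, $\tilde z_k=0$ for all $k$. Hence $q(j_k)\ge\theta_k\ge q(J)-Cr$. It remains to note that $v_k=P(q(j_k))-\e$ and that $P$ is Lipschitz.
\end{proof}

We now let $\tau\to0$. By Lemma \ref{basic} and the Arzel\`a--Ascoli theorem, $h^\tau\to h$ uniformly on $[0,T]\times\Gamma$ and $u^\tau\to u$ uniformly on $[0,T]\times\overline{\Omega_0}$. On these sets $h$ and $u$ are nondecreasing and Lipschitz in $t$, and of class $C^{1/2}$ in $x$, with bounds independent of $T$. For every $t$, the function $u(t)$ is a potential with current $j(t)\in[0,M]$, and $j(t)$ is weakly$*$ continuous in $t$. On $\{h>0\}$ we have $j^\tau\to j=u/h\ge\e$. In particular,
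\begin{equation}\label{uh}
\e h\le u\le Mh\qquad\mbox{on }[0,+\infty[\,\times\Gamma\,.
\end{equation}

Define $v(0,\cdot)=v_0=(J-\e)^+$. For $t>0$, put $v=u/h-\e$ where $h>0$, and $v=0$ where $h=0$. By continuity \eqref{square2} holds at every point, so $h(t,x)=\int_0^tv(s,x)\,ds$ for all $(t,x)$. Moreover,
\begin{equation}\label{v0}
|v(t,x)-v(0,x)|\le C\sqrt t\qquad\mbox{for all }(t,x)\,.
\end{equation}
Where $h(t,x)>0$, this is the limit of Lemma \ref{initial}. Where $h(t,x)=0$, it follows from the inequality $h(t,x)\ge t\,(v_0(x)-C\sqrt t)$, given by the same lemma. Finally, if $h$ is positive at $X=(t,x)$ and at $X'=(t',x')$, and $|X-X'|\le1$, then
\begin{equation}\label{quot}
|v(X)-v(X')|=\frac{|u(X)-u(X')-j(X')(h(X)-h(X'))|}{h(X)}\le\frac{C|X-X'|^{1/2}}{h(X)}\,.
\end{equation}

\subsection{A thin layer is flat}

We start with three facts about harmonic functions.

\begin{Lemma}\label{harmonic}
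Let $x_0\in\Gamma$, $4R\le r_0$ and $e\ge0$. Let $w\in H^1(\Omega)$ have a bounded normal derivative and be continuous on $\overline{D_{4R}}$. Assume that $w\ge0$ in $D_{4R}$ and $\dn w\ge0$ on $\Gamma_{4R}$. Then:
\begin{itemize}
\item[$(a)$] $\sup_{D_R}w\le CR\inf_{D_R}w/U$.
\item[$(b)$] If $w(x_0)>0$ and $\dn w\ge e$ on $\Gamma_R\cap\{w>0\}$, then $w\ge ceU$ in $D_R$.
\item[$(c)$] If $\dn w\le e$ on $\Gamma_s$ for some $s\le R$, then $\sup_{D_R}w\le CR\,(e+w(x_0)/s)$.
\end{itemize}
\end{Lemma}

\begin{proof}
$(a)$ Let $w_*=w(x_0+Rn(x_0))$. Harnack's inequality in interior tangent balls gives $w\ge cw_*d/R$ in $D_R$. A Harnack chain gives $w\le C(R/d)^\kappa w_*$ in $D_{2R}$, for some fixed $\kappa>0$. With $p=1/(2\kappa)$, the mean of $w^p$ over $D_{2R}$ is therefore at most $Cw_*^p$. On the other hand, $w$ is a subsolution of the homogeneous Neumann problem. After flattening and even reflection, the local maximum principle, which holds for every exponent $p>0$ \cite[Theorem 4.1]{HL}, yields $\sup_{D_R}w\le Cw_*$. This proves $(a)$.

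For the other statements we use, for $r\le r_0$, the function
\[
W_r=c_0\Big(K_1U+\frac{|x-x_0|^2-K_2U^2}r\Big)\,.
\]
We choose $K_2$ large, then $K_1$ large, and then $c_0$ small, all independently of $r$ and $x_0$. Since $\Delta U^2=2|\nabla U|^2\ge c$ and $U\le Cr$ in $D_r$, we can achieve
\[
\Delta W_r\le0\ \mbox{ and }\ W_r\ge c_0\frac{|x-x_0|^2}r\ \mbox{ in }D_r\,,\qquad\dn W_r\le1\ \mbox{ on }\Gamma_r\,,\qquad W_r(x_0)=0\,.
\]

$(b)$ Suppose that $\sup_{D_R}w\le c_0eR$. Then $w\le eW_R$ on $\Omega\cap\partial B_R$, and $\dn(w-eW_R)\ge0$ on $\Gamma_R\cap\{w>eW_R\}$. Testing with $(w-eW_R)^+$ in $D_R$ gives $w\le eW_R$, which contradicts $w(x_0)>0$. Hence $\sup_{D_R}w>c_0eR$, and $(a)$ applies.

$(c)$ Let $\mu=\inf_{D_s}w/U$ and $e'=\mu\min J-e$. Suppose that $e'>0$. The function $w-\mu U$ is nonnegative in $D_s$, and its normal derivative is at most $-e'$ on $\Gamma_s$. By the same comparison argument, $w-\mu U\ge e'(c_0s-W_s)$ in $D_s$, so that $w(x_0)\ge c_0e's$. Thus $\mu\le C(e+w(x_0)/s)$ in any case. Since $\inf_{D_R}w/U\le\mu$, we conclude by $(a)$.
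\end{proof}

\begin{Lemma}\label{lower}
There is $\alpha\in(0,1)$ with the following property. If $t>0$ and $x_0$ belongs to the closure of $\{h(t,\cdot)>0\}$, then
\[
u(t)\ge\Big(\frac\e{J(x_0)}-Cr^\alpha\Big)U\qquad\mbox{in }D_r(x_0)\,,\quad\mbox{for all }r\le r_0\,.
\]
\end{Lemma}

\begin{proof}
By continuity we may assume that $u(t,x_0)>0$. Put $\mu(r)=\inf_{D_r}u(t)/U\ge0$ and $e(r)=\e/J(x_0)-\mu(r)$. The function $e$ is nondecreasing and bounded above by $C$.

Let $4r\le r_0$, and suppose that $e(4r)\ge C_1r$, with $C_1$ large. Then on $\Gamma_{4r}$
\[
\e-\mu(4r)J=J\Big(\frac\e J-\frac\e{J(x_0)}+e(4r)\Big)\ge c\,e(4r)\,.
\]
The function $w=u(t)-\mu(4r)U$ is nonnegative in $D_{4r}$. Since $j\ge\e$ where $u>0$, we have $\dn w\ge c\,e(4r)$ on $\Gamma_{4r}\cap\{w>0\}$. On the rest of $\Gamma_{4r}$ we have $\dn w\ge0$, by Lemma \ref{kato}$(ii)$. Lemma \ref{harmonic}$(b)$ now gives $\mu(r)\ge\mu(4r)+c\,e(4r)$, and we may take $c<1$.

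Thus $e(r)\le\max\{(1-c)e(4r),\,C_1r\}$ in all cases. Choosing $\alpha\in(0,1)$ with $4^{-\alpha}\ge1-c$ and iterating, we get $e(r)\le Cr^\alpha$.
\end{proof}

\begin{Proposition}\label{flat}
Let $h(t_0,x_0)=R^{16}$ with $0<R\le\min\{t_0,r_0/8\}$. Then
\[
h(t_0,\cdot)\le CR^{1+\alpha}\qquad\mbox{on }\Gamma_R(x_0)\,.
\]
\end{Proposition}

\begin{proof}
Let $t\in I=(t_0-R^2,t_0)$, so that $u(t_0)-CR^2\le u(t)\le u(t_0)$. By Lemma \ref{lower}, the function $u(t)-(\e/J(x_0)-CR^\alpha)U$ is at least $-CR^2$ in $D_{8R}$. Its negative part is subharmonic and vanishes on $\Gamma$, so it is at most $CRU$ in $D_{4R}$. Hence, if $C_2$ is large and $\mu=\e/J(x_0)-C_2R^\alpha$, then
\[
w(t)=u(t)-\mu U\ge0\ \mbox{ in }D_{4R}\,,\qquad 0\le\e-\mu J\le CR^\alpha\ \mbox{ on }\Gamma_{4R}\,.
\]
As in the previous proof, it follows that $\dn w(t)\ge0$ on $\Gamma_{4R}$.

Let $\overline w$ be the mean of $w(t)$ over $I$, and put $s=R^8$. On $\Gamma_s$ we have $h(t_0,\cdot)\le R^{16}+Cs^{1/2}\le CR^4$. Since $j\le\e+h_t$,
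\[
\dn\overline w\le\e+\frac{h(t_0,\cdot)}{R^2}-\mu J\le CR^\alpha\qquad\mbox{on }\Gamma_s\,.
\]
Moreover, $\overline w(x_0)\le MR^{16}$ by \eqref{uh}. Lemma \ref{harmonic}$(c)$ gives $\overline w\le CR^{1+\alpha}$ in $D_R$. Finally, $\e h(t_0)\le u(t_0)\le\overline w+CR^2$ on $\Gamma_R$.
\end{proof}

\subsection{Continuity of the current}

We set $\sigma=\alpha/(2N+2)$.

\begin{Proposition}\label{decay}
If $t_0>0$ and $t_0\ge h(t_0,x_0)^{1/16}$, then $v(t_0,x_0)\le Ch(t_0,x_0)^{\sigma/16}$.
\end{Proposition}

\begin{proof}
Write $\rho=h(t_0,x_0)=R^{16}$. Since $v\le M$, and $v(t_0,x_0)=0$ if $\rho=0$, we may assume that $R$ is positive and small. Put $r=R^{1+\sigma}$, so that $2r<t_0$, and let $k_1=\lceil t_0/\tau\rceil$. By Proposition \ref{flat} and uniform convergence, for small $\tau$ we have
\[
h_k\le\eta=CR^{1+\alpha}\qquad\mbox{on }\Gamma_R\,,\quad\mbox{for all }k\le k_1\,.
\]

\step{STEP 1: The set where the current is large has small measure.}

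Since $\tau\sum_{k=1}^{k_1}v_k=h_{k_1}$, there is $k_0$ with $t_0-2r<k_0\tau<t_0-r$ such that
\[
\int_{\Gamma_R}v_{k_0}\le\frac{2\eta|\Gamma_R|}r\le CR^{N-1+\alpha-\sigma}\,.
\]
Choose a smooth function $\psi$ with $0\le\psi\le q(M)$, $\psi=0$ on $\Gamma_{R/2}$ and $\psi=q(M)$ on $\Gamma\setminus\Gamma_R$. By \eqref{Lambda}, we can arrange that $\|\Lambda\psi\|_\infty\le L=C/R$. Since $E\psi\le q(M)$, we have $\Lambda\psi\ge0$ on $\Gamma\setminus\Gamma_R$.

We apply Lemma \ref{moving}, for $k_0\le k\le k_1$, with two values of $\ell$, namely $L\eta$ and $L\eta+R^\sigma$. In both cases $\theta_k\ge0$ on $\Gamma_R$, and by Lemma \ref{basic}
\begin{equation}\label{outside}
Q_k\le0\quad\mbox{and}\quad Y_k\le0\qquad\mbox{on }\Gamma\setminus\Gamma_R\,.
\end{equation}
Let $z_k'$ correspond to the first value of $\ell$. From now on, $\theta_k,z_k,Q_k,Y_k$ correspond to the second one. Since $P\ge\e$,
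\[
\int_\Gamma(z_k')^+\le\int_\Gamma(z_{k_0}')^+\le\int_{\Gamma_R}v_{k_0}\,.
\]
On the set $A_k=\{z_k>0\}=\{Q_k>0\}$ we have $P(\theta_k)<M$, and so $z_k'\ge R^\sigma/(2M)$. As $\alpha-2\sigma=2N\sigma$, we deduce that
\begin{equation}\label{measure}
|A_k|\le CR^{N-1+2N\sigma}\qquad\mbox{for }k_0\le k\le k_1\,.
\end{equation}

\step{STEP 2: Decay of an energy.}

For $p\ge\e$, the function $\Phi(p,z)=(p-\e/2)(z^+)^2+(z^+)^3/3$ is convex in $z$. With $p_k=P(\theta_k)$ we have
\[
\partial_z\Phi(p_k,z_k)=Q_k^+\,,\qquad\frac\e2(z_k^+)^2\le\Phi(p_k,z_k)\le\frac1\e(Q_k^+)^2\,.
\]
By convexity and \eqref{z},
\begin{align*}
\Phi(p_k,z_k)-\Phi(p_k,z_{k-1})&\le Q_k^+(z_k-z_{k-1})\le\tau f_kQ_k^+\,,\\
\Phi(p_k,z_{k-1})-\Phi(p_{k-1},z_{k-1})&=(p_k-p_{k-1})(z_{k-1}^+)^2\le\frac{C\tau}R\,\Phi(p_{k-1},z_{k-1})\,.
\end{align*}
So $F_k=\int_\Gamma\Phi(p_k,z_k)$ satisfies
\begin{equation}\label{F}
F_k-\tau\int_\Gamma f_kQ_k^+\le\Big(1+\frac{C\tau}R\Big)F_{k-1}\,.
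\end{equation}

By \eqref{outside}, $Y_k^+$ vanishes on $\Gamma_{2R}\setminus\Gamma_R$. We use H\"older's inequality, then the Poincar\'e and trace Sobolev inequalities in $D_{2R}$ after rescaling, and then \eqref{measure}:
\begin{align*}
\int_{A_k}(Y_k^+)^2&\le|A_k|^{\frac1N}\Big(\int_{\Gamma_R}(Y_k^+)^{\frac{2N}{N-1}}\Big)^{\frac{N-1}N}\\
&\le C\,(R|A_k|)^{\frac1N}\int_\Omega|\nabla Y_k^+|^2\le CR^{1+2\sigma}\int_\Omega|\nabla Y_k^+|^2\,.
\end{align*}
The function $Y_k^+-Q_k^+$ vanishes on $\Gamma\setminus\Gamma_R$ and where $h_{k-1}=0$, and $h_{k-1}\le CR^{1+2\sigma}$ on $\Gamma_R$. Hence \eqref{L2} gives
\[
\e F_k\le2\int_\Gamma(Y_k^+-Q_k^+)^2+2\int_{A_k}(Y_k^+)^2\le-CR^{1+2\sigma}\int_\Gamma f_kQ_k^+\,.
\]
Inserting this in \eqref{F}, we obtain $(1+c\tau R^{-1-2\sigma})F_k\le(1+C\tau/R)F_{k-1}$. Since $F_{k_0}\le C$ and $r\le(k_1-k_0)\tau\le3r$, it follows that
\[
\limsup_{\tau\to0}F_{k_1}\le C\exp(-cR^{-\sigma})\,.
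\]

\step{STEP 3: The pointwise bound.}

On $\Gamma_{R/2}$ we have $\theta_{k_1}\le2L\eta+R^\sigma+9MLr\le CR^\sigma$, so that $p_{k_1}\le\e+CR^\sigma$. By Fatou's lemma,
\[
\int_{\Gamma_{R/2}\cap\{h(t_0,\cdot)>0\}}\big[(v(t_0,\cdot)-CR^\sigma)^+\big]^2\le C\exp(-cR^{-\sigma})\,.
\]
On $\Gamma_{\rho^4}$ we have $h(t_0,\cdot)\ge\rho-C\rho^2>0$, and \eqref{quot} gives $v(t_0,\cdot)\ge v(t_0,x_0)-C\rho$. Therefore
\[
\big[(v(t_0,x_0)-CR^\sigma)^+\big]^2\le CR^{-64(N-1)}\exp(-cR^{-\sigma})\le CR^{2\sigma}\,,
\]
which is the desired estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We begin with the exponent $\beta=\sigma/64$, which will be decreased along the proof.

\step{STEP 1: The function $v$ is H\"older continuous.}

Let $X=(t,x)$ and $X'=(t',x')$, with $\lambda=|X-X'|$ small and $h(X)\ge h(X')$. There are three cases.

If $h(X)\ge\lambda^{1/4}$, then $h(X')>0$, and \eqref{quot} gives $|v(X)-v(X')|\le C\lambda^{1/4}$. If $h(X)<\lambda^{1/4}$ and $t,t'\ge\lambda^{1/64}$, then both $v(X)$ and $v(X')$ lie in $[0,C\lambda^{\sigma/64}]$, by Proposition \ref{decay}. In the remaining case $t,t'\le2\lambda^{1/64}$. Since $v_0$ is Lipschitz, \eqref{v0} gives $|v(X)-v(X')|\le C\lambda^{1/128}$.

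Thus $v\in C^\beta([0,+\infty[\,\times\Gamma)$, and $h_t=v$ everywhere. The inequality $j(t)\le\e+v(t)$ holds for almost every $t$, and so for every $t$ by weak$*$ continuity. It is an equality where $h(t)>0$.

\step{STEP 2: The gradient of $u$ is H\"older continuous up to $\Gamma$.}

For fixed $t>0$, we now have a Signorini problem with the H\"older datum $\e+v(t)$. Regularity for such problems goes back to \cite{Ca}; the lemmas above give a short proof in our case. Let $\mathcal F$ be the boundary in $\Gamma$ of the set $\{h(t,\cdot)>0\}$.

Let $x_0\in\mathcal F$ and $4r\le r_0$. Then $u(t,x_0)=v(t,x_0)=0$. By Lemmas \ref{lower} and \ref{kato}, if $C_3$ is large, the function $w=u(t)-(\e/J(x_0)-C_3r^\alpha)U$ satisfies $w\ge0$ in $D_{4r}$ and $0\le\dn w\le Cr^\beta$ on $\Gamma_{4r}$. Lemma \ref{harmonic}$(c)$ with $s=R=r$ yields
\begin{equation}\label{growth}
\Big|u(t)-\frac\e{J(x_0)}\,U\Big|\le Cr^{1+\beta}\qquad\mbox{in }D_r(x_0)\,.
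\end{equation}

Now let $x_1\in\Gamma\setminus\mathcal F$, and let $\varrho$ be the minimum of $r_0/16$ and the distance from $x_1$ to $\mathcal F$. On the connected set $\Gamma_\varrho(x_1)$, either $u(t)=0$ or $\dn u(t)=\e+v(t)$. We claim that
\begin{equation}\label{local}
[\nabla u(t)]_{C^\beta(D_{\varrho/2}(x_1))}\le C\,.
\end{equation}
If $\varrho=r_0/16$, this is the $C^{1,\beta}$ estimate for the Dirichlet or Neumann problem. Otherwise, take a nearest point $x_0\in\mathcal F$ and apply that estimate, rescaled, to $u(t)-\e U/J(x_0)$. This function is $O(\varrho^{1+\beta})$ in $D_\varrho(x_1)$ by \eqref{growth}. In the Neumann case its normal derivative $\e+v(t)-\e J/J(x_0)$ is $O(\varrho^\beta)$ on $\Gamma_\varrho(x_1)$ and has bounded $C^\beta$ seminorm. This proves the claim.

For $x_1\in\Gamma$ and small $r$, we use \eqref{local} if $r\le\varrho/2$, and \eqref{growth} in $D_{3r}(x_0)\supset D_r(x_1)$ otherwise. In both cases $u(t)$ differs from an affine function by at most $Cr^{1+\beta}$ in $D_r(x_1)$. Together with the interior estimates for harmonic functions, this bounds $u(t)$ in $C^{1,\beta}(\mathcal N)$, uniformly in $t$, where $\mathcal N=\overline\Omega\cap\{d\le r_0/2\}$. Since $u$ is Lipschitz in $t$, interpolation shows that $\nabla u$ is also H\"older continuous in $t$.

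Hence $j=\dn u$ is continuous. The relations $u=hj$ and $h_t=v=(j-\e)^+$ hold at every point, and $j\ge\e$ where $h>0$. So the conditions on $\Gamma$ in \eqref{P} hold everywhere.

\step{STEP 3: The tangential gradient of $h$ is H\"older continuous.}

We work in a chart of $\Gamma$. For a small vector $\omega\ne0$, put
\[
g=\frac{h(t,x+\omega)-h(t,x)}{|\omega|}\,,\qquad H=\frac{h(t,x+\omega)}{\e+v(t,x)}\,,\qquad F=\frac{u(t,x+\omega)-u(t,x)}{|\omega|\,(\e+v(t,x))}\,.
\]
From $h(\e+v)=u$ we obtain $Hg_t+g=F$, with $g=F=0$ at $t=0$. After decreasing $\beta$, the functions $H$ and $F$ are bounded in $C^\beta$ independently of $\omega$. Moreover, $0\le H(s,x)\le CH(t,x)$ for $s\le t$. We use the following elementary fact: if $z\in C^1([0,t])$, $z(0)=0$ and $|z|$ attains its maximum at $s$, then
\begin{equation}\label{max}
|z(s)|\le|a\,z_t(s)+z(s)|\qquad\mbox{for every }a\ge0\,.
\end{equation}
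In particular, $g$ is bounded independently of $\omega$.

First we show that $|Hg_t|=|F-g|\le CH^\beta$. Fix $(t,x)$, and assume that $\lambda=H(t,x)>0$. Extend $F(\cdot,x)$ by zero to negative times, and let $F_\lambda$ be its backward mollification at scale $\lambda$. The function $z=g(\cdot,x)-F_\lambda$ vanishes at $0$ and satisfies $Hz_t+z=F-F_\lambda-H\partial_tF_\lambda=O(\lambda^\beta)$ on $[0,t]$. The claim follows from \eqref{max}.

Next let $z=g(\cdot,x)-g(\cdot,x')$, and let $s$ be a maximum point of $|z|$ on $[0,t]$. Denote values at $(s,x')$ by primes. By symmetry we may assume that $H'\ge H$. At time $s$,
\[
|Hz_t+z|=|F-F'+(H'-H)g_t'|\le|F-F'|+C(H'-H)^\beta\le C|x-x'|^{\beta^2}\,.
\]
By \eqref{max}, $g(t,\cdot)$ is bounded in $C^{\beta^2}$, independently of $t$ and $\omega$. Hence $h(t)$ is bounded in $C^{1,\beta^2}(\Gamma)$. Interpolation with the Lipschitz bound in time, together with Step 1, completes the proof.
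\end{proof}

\section{Behaviour for large times}

We return to the general assumptions of Theorem \ref{main1}. Lemma \ref{robin} with $b\equiv\e$ provides a solution $u_\infty$ of \eqref{Sig}, with current $j_\infty$. If $h_\infty=u_\infty/\e$ on $\Gamma$, then $(u_\infty,h_\infty)$ is a strong solution which does not depend on time. The next result and Theorem \ref{strong} together prove Theorem \ref{main1}.

\begin{Theorem}
Let $(u,h)$ be a strong solution. Then $h(t)\to h_\infty$ in $L^1(\Gamma)$. If $h_0$ is bounded, put $m=\max\{\|h_0\|_\infty,1/\e\}$ and $T=2(\gamma+m)/\e$. Then, for almost all $t>0$,
\[
\|h(t)-h_\infty\|_{L^\infty(\Gamma)}\le m\,2^{1-t/T}\,,\qquad\|u(t)-u_\infty\|_{L^\infty(\Omega)}\le\e m\,2^{1-t/T}\,.
\]
\end{Theorem}

\begin{proof}
The first statement follows from the second by truncating $h_0$ and using \eqref{contraction}. By \eqref{contraction} and Proposition \ref{accretive}, a solution with bounded datum lies between the solutions with data $0$ and $m$. So it is enough to treat these two. Both satisfy $0\le h\le m$.

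For $s<t$, the function $\int_s^t(u_\infty-u)$ belongs to $\V$ and has the bounded normal derivative $\int_s^t(j_\infty-j)$. Integrating the second relation in \eqref{ode}, we get on $\Gamma$
\begin{equation}\label{integrated}
\e\int_s^t(h_\infty-h)=G\Big(\int_s^t(j-j_\infty)\Big)+\frac{h(t)^2-h(s)^2}2\,.
\end{equation}
Write $\delta(t)=\|h(t)-h_\infty\|_{L^\infty(\Gamma)}$ and $\xi=j-h_t$.

Let $h_0=0$. Then $h$ is nondecreasing by Remark \ref{monotone}, $h\le h_\infty$ and $u\le u_\infty$. We claim that $\xi\le j_\infty$. Where $h_\infty>0$ this is clear, since $j_\infty=\e$. Where $h_\infty=0$ we have $h=0$ and $u=u_\infty=0$, so $\xi\le j\le j_\infty$ by Lemma \ref{kato}$(ii)$. Thus $j-j_\infty\le h_t$. Since $0\le h(t)-h(s)\le\delta(s)$, identity \eqref{integrated} yields
\begin{equation}\label{halving}
\e\,(t-s)\,\delta(t)\le(\gamma+m)\,\delta(s)\,.
\end{equation}

Let $h_0=m$. Then $h$ is nonincreasing, $h\ge h_\infty$ and $u\ge u_\infty$. Where $h>0$ we have $\xi=\e\ge j_\infty$. Where $h=0$, Lemma \ref{kato}$(ii)$ gives $j\ge j_\infty$, so that $\xi=\min\{j,\e\}\ge j_\infty$. Thus $j-j_\infty\ge h_t$, and \eqref{integrated} leads again to \eqref{halving}.

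In both cases $\delta$ is nonincreasing, $\delta(0)\le m$ and $\delta(s+T)\le\delta(s)/2$. This proves the estimate for $h$. Finally, by \eqref{ode} and monotonicity, on $\Gamma$ we have $\e h\le u\le\e h_\infty$ in the first case and $\e h_\infty\le u\le\e h$ in the second. Hence $|u(t)-u_\infty|\le\e\delta(t)$ on $\Gamma$, and the maximum principle extends this bound to $\Omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS} J.~M. Aitchison, A.~A. Lacey and M. Shillor, \emph{A model for an electropaint process}, IMA J. Appl. Math. \textbf{33} (1984), 17--31.

\bibitem{AIMT} F. Andreu, N. Igbida, J.~M. Maz\'on and J. Toledo, \emph{A degenerate elliptic-parabolic problem with nonlinear dynamical boundary conditions}, Interfaces Free Bound. \textbf{8} (2006), 447--479.

\bibitem{AC} I. Athanasopoulos and L.~A. Caffarelli, \emph{Continuity of the temperature in boundary heat control problems}, Adv. Math. \textbf{224} (2010), 293--315.

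\bibitem{Ca} L.~A. Caffarelli, \emph{Further regularity for the Signorini problem}, Comm. Partial Differential Equations \textbf{4} (1979), 1067--1075.

\bibitem{CCV} L.~A. Caffarelli, C.~H. Chan and A. Vasseur, \emph{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. \textbf{24} (2011), 849--869.

\bibitem{CFi} L.~A. Caffarelli and A. Figalli, \emph{Regularity of solutions to the parabolic fractional obstacle problem}, J. Reine Angew. Math. \textbf{680} (2013), 191--233.

\bibitem{CF} L.~A. Caffarelli and A. Friedman, \emph{A nonlinear evolution problem associated with an electropaint process}, SIAM J. Math. Anal. \textbf{16} (1985), 955--969.

\bibitem{CL} M.~G. Crandall and T.~M. Liggett, \emph{Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math. \textbf{93} (1971), 265--298.

\bibitem{ERV} C.~M. Elliott, T. Ranner and C. Venkataraman, \emph{Coupled bulk-surface free boundary problems arising from a mathematical model of receptor-ligand dynamics}, SIAM J. Math. Anal. \textbf{49} (2017), 360--397.

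\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HL} Q. Han and F. Lin, \emph{Elliptic Partial Differential Equations}, 2nd ed., Courant Lecture Notes 1, Amer. Math. Soc., Providence, 2011.

\bibitem{HMO} S.~D. Howison, J.~D. Morgan and J.~R. Ockendon, \emph{A class of codimension-two free boundary problems}, SIAM Rev. \textbf{39} (1997), 221--253.

\bibitem{Kr} N.~V. Krylov, \emph{Boundedly inhomogeneous elliptic and parabolic equations in a domain}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{47} (1983), 75--108.

\bibitem{LS} M. Latorre and S. Segura de Le\'on, \emph{Elliptic $1$-Laplacian equations with dynamical boundary conditions}, J. Math. Anal. Appl. \textbf{464} (2018), 1051--1081.

\bibitem{Li} G.~M. Lieberman, \emph{Oblique Derivative Problems for Elliptic Equations}, World Scientific, Singapore, 2013.

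\bibitem{MS} V. M\'arquez and M. Shillor, \emph{The electropainting problem with overpotentials}, SIAM J. Math. Anal. \textbf{18} (1987), 788--811.

\end{thebibliography}

\end{document}
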